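\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathfrak X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1}\ }

\begin{document}

\title{Computation of the phase portrait of a structurally stable\\ system in any dimension using semidefinite optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gra\c ca and Zhong proved that the periodic orbits and the basins of attraction of a structurally stable vector field on the disc can be computed from the vector field. Their arguments are planar. We solve the problem in every dimension, including systems with chaotic basic sets.

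We show that a $C^1$ vector field on the unit ball, pointing inwards on the boundary, is structurally stable if and only if one linear matrix inequality has a solution. The unknown is a symmetric matrix-valued function of unrestricted signature. It can be taken continuous and piecewise affine (CPA) and found by a finite semidefinite program. Every solution gives an explicit radius of structural stability and explicit shadowing constants.

This leads to an algorithm which halts exactly on the structurally stable fields. It returns the number of basic sets, their Smale order and the number of periodic orbits, finite or infinite. It also approximates the basic sets, the basins of attraction and their boundaries, with a guaranteed Hausdorff error that is linear in the mesh size.
\end{abstract}

\section{Introduction}

We study an autonomous ODE $\dot x=f(x)$ on the closed unit ball $B\subset\R^n$, where $f$ is $C^1$ and points inwards on the boundary. We ask whether its recurrent sets, the connections between them and the basins of its attractors can be computed from $f$ with guaranteed accuracy.

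The usual numerical tools replace the flow by a finite directed graph. This is the principle of {\bf cell mapping} \cite{Hsu}, {\bf set oriented methods} \cite{DH}, the {\bf symbolic image} \cite{Osi07} and {\bf Morse graphs} \cite{KMV}. They enclose the recurrent dynamics, and the enclosures converge under refinement. At a given resolution, however, a cycle or a connection in the graph may be an artefact, and the graph does not show whether the resolution is sufficient.

{\bf Non-computability theorems} show that this defect cannot be removed for all systems. The basin of a hyperbolic sink of a computable system need not be computable \cite{Zho,GZ24}. No algorithm finds the number of periodic orbits of every polynomial field on the disc from approximations of its coefficients \cite{GZ22}.

The natural hypothesis is {\bf structural stability} \cite{AP}. Under this hypothesis and for $n=2$, Gra\c ca and Zhong gave algorithms for the non-wandering set and the exact number of periodic orbits \cite{GZ22}, and for the basins of attraction \cite{GZ24}. See \cite{CVY} for planar gradient systems. These results depend on the fact that a structurally stable planar flow has only finitely many recurrent orbits. For $n\ge3$ there may be infinitely many periodic orbits, strange attractors and fractal basin boundaries. Computability is known for particular hyperbolic objects, such as local stable manifolds and the horseshoe \cite{GZB}, or Julia sets of Axiom A polynomial skew products \cite{BW}. To our knowledge, it has remained open whether the theorems of Gra\c ca and Zhong hold for $n\ge3$. We prove that they do.

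\medskip\noindent{\bf An indefinite matrix inequality}

For a symmetric matrix-valued function $P$, with derivative $P'$ along solutions, consider
\begin{equation}\label{LMI}
P'(x)-Df(x)P(x)-P(x)Df(x)^T+Cf(x)f(x)^T\succeq I\qquad(x\in B).
\end{equation}
With positive definite $P$, inequalities of this form are the convex criterion of Manchester and Slotine for a stable limit cycle \cite{MS}. We impose no sign on $P$, and prove that (\ref{LMI}) is then solvable exactly when $f$ is structurally stable.

The ideas behind this equivalence are classical. Ma\~n\'e characterised Axiom A diffeomorphisms with strong transversality by the absence of bounded cotangent orbits \cite{Man}. Indefinite quadratic forms were used to exclude bounded orbits by Lewowicz \cite{Lew}, and in the theory of linear extensions \cite{MSK}. Structurally stable flows have Lipschitz shadowing \cite{Pil}, and conversely \cite{PPT}. For computation, the existence of a shadowing constant is not enough: we need its value, and (\ref{LMI}) provides it.

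\medskip\noindent{\bf Semidefinite optimization}

Inequality (\ref{LMI}) is linear in $(P,C)$. We discretise it with the technique that Giesl and Hafstein introduced for contraction metrics of periodic orbits \cite{GH}: the unknown is CPA, the inequality is imposed at the vertices of a triangulation, and an error term covers the remaining points. A feasible point yields a mesh size below which the graph of the time-one map identifies the basic sets and their connections exactly. The main result is Theorem \ref{main}.

The closest earlier work in higher dimension is Osipenko's constructive test for structural stability of diffeomorphisms \cite{Osi06,Osi07}, which uses a symbolic image of the projectivised cotangent map. Our result goes further in three respects. First, it treats flows with equilibria. These have no global cross-section, and their time-one maps are not structurally stable once there is a periodic orbit. Second, the test is a single convex problem. Third, its solution gives explicit constants, and these turn the verification of stability into a computation of the phase portrait with error bounds.

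Section \ref{pre} fixes the setting and the results that we quote. Section \ref{suff} derives structural stability and shadowing from (\ref{LMI}). Section \ref{sdp} states the semidefinite program and shows that its feasible points solve (\ref{LMI}), and Section \ref{conv} proves the converse. Section \ref{comp} constructs the algorithm.

\section{Preliminaries}\label{pre}

Let $n\ge2$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\mathbb S^n$ for the symmetric matrices and $d_H$ for the Hausdorff distance. Let $\X$ be the convex set of $f\in C^1(B,\R^n)$ with $x\cdot f(x)<0$ on $\partial B$, and let $\|f\|_1=\max|f|+\max\|Df\|$. For $f\in\X$ we fix $L\ge\max(1,\|f\|_1)$ and a nondecreasing modulus of continuity $\mu$ of $Df$. The flow $\varphi_t$ is defined on $B$ for $t\ge0$. A solution is \emph{complete} if it is defined in $B$ for all $t\in\R$.

Two fields are \emph{equivalent} if a homeomorphism of $B$ maps the oriented orbits of one onto those of the other. The field $f$ is \emph{structurally stable} if it is equivalent to all fields in a $C^1$ neighbourhood. This is the setting of \cite{GZ22,GZ24}.

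A field is \emph{Kupka--Smale} if its equilibria and periodic orbits are hyperbolic and their stable and unstable manifolds meet transversally. We quote the following results.

\begin{theorem}\label{known}
Consider a $C^1$ vector field on a closed manifold.
\begin{enumerate}
\item If it satisfies Axiom A and strong transversality, then it is structurally stable, and the equivalences with nearby fields can be chosen close to the identity \cite{Rob}.
\item If it is structurally stable, then it satisfies Axiom A and strong transversality \cite{Hay,Wen}.
\item If all fields in a $C^1$ neighbourhood of it are Kupka--Smale, then it satisfies Axiom A and strong transversality \cite{Gan,Toy}.
\end{enumerate}
\end{theorem}

Extend $f\in\X$ to a $C^1$ field on $\R^n$ with $x\cdot f(x)<0$ for $|x|\ge1$ and $f(x)=-x$ for $|x|\ge2$. This defines a field $\hat f$ on the sphere $\R^n\cup\{\infty\}$ with a hyperbolic source at $\infty$. Every $\hat g$ near $\hat f$ restricts to some $g\in\X$ near $f$, and has a source $s_g$ whose unstable manifold contains the closure of the exterior of $B$. Every $g$ near $f$ arises in this way.

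\begin{lemma}\label{sphere}
$f$ is structurally stable if and only if $\hat f$ is.
\end{lemma}
\begin{proof}
The flow of $\hat g$ identifies $U_g=W^u(s_g)\setminus\{s_g\}$ with $\partial B\times\R$. An equivalence of $f$ and $g$ preserves $\partial B$. It extends to the sphere by preserving the second coordinate outside $B$ and mapping $s_f$ to $s_g$.

Conversely, if $\hat f$ is structurally stable, Theorem \ref{known} gives an equivalence of $\hat f$ and $\hat g$ close to the identity, which therefore maps $s_f$ to $s_g$. The image of $\partial B$ is compact and meets each orbit in $U_g$ once, so it is the graph of a continuous function on $\partial B$. Slide this graph along orbits onto $\partial B$, by a homeomorphism with compact support in $U_g$. The composition maps $B$ onto $B$.
\end{proof}

A structurally stable $f$ thus has the following standard properties \cite{Sma,FH}.
\begin{enumerate}
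\item[(F1)] The non-wandering set $\Omega$ is a disjoint union of compact invariant \emph{basic sets} $\Lambda_1,\dots,\Lambda_N$. Each is the $\omega$-limit set of one of its points, and hence connected. Each is either a hyperbolic equilibrium, or contains no equilibrium and is the closure of a union of hyperbolic periodic orbits.
\item[(F2)] $B$ is the disjoint union of the sets $W^s(\Lambda_j)$ of points that converge to $\Lambda_j$. Write $\Lambda_i\ge\Lambda_j$ if a complete solution converges to $\Lambda_i$ as $t\to-\infty$ and to $\Lambda_j$ as $t\to\infty$. This is a partial order, the \emph{Smale order}. Its minimal elements are the attractors.
\item[(F3)] At each point $x$ of a complete solution, $\R^n$ is spanned by $f(x)$ and by vectors $v$ with $D\varphi_t(x)v\to0$ as $t\to\infty$ or as $t\to-\infty$.
\end{enumerate}

The \emph{adjoint equation} along a solution $x(t)$ is $\dot\eta=-Df(x(t))^T\eta$. Its solutions have constant scalar product with the solutions of the variational equation, in particular with $f(x(t))$. We use the following condition.
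\begin{enumerate}
\item[(B)] No complete solution $x(t)$ has an adjoint solution $\eta\ne0$ which is bounded on $\R$ and satisfies $\eta(t)\cdot f(x(t))=0$.
\end{enumerate}

Algorithms receive $f$ through a \emph{name}, that is, a sequence of polynomial fields $f_k$ with rational coefficients and $\|f-f_k\|_1\le2^{-k}$; see \cite{Wei,GZ22}. From a name one can compute a rational $L$ and a modulus $\mu$, and evaluate $\varphi_t$ and $D\varphi_t$ to any accuracy. A compact set is \emph{computable} if one can produce finite sets of rational points that approximate it in $d_H$ to any prescribed accuracy. An open subset of $B$ is computable if its complement is empty or computable. A strict inequality between computable functions on a computable compact set can be confirmed in finite time whenever it holds.

\section{The matrix inequality is sufficient for structural stability and shadowing}\label{suff}

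The following definition covers both smooth and CPA solutions of (\ref{LMI}).

\begin{definition}\label{cert}
A Lipschitz function $P\colon B\to\mathbb S^n$ is a \emph{certificate} for $f$ with constant $C\ge1$ if the following holds. The ball is a finite union of closed sets $B_\nu$, on each of which $P$ agrees with some $P_\nu\in C^1(\R^n,\mathbb S^n)$, and for all $x\in B_\nu$ and $v\in\R^n$
\begin{gather*}
\|P(x)\|\le C,\qquad \|DP_\nu(x)v\|\le C|v|,\\
DP_\nu(x)f(x)-Df(x)P(x)-P(x)Df(x)^T+Cf(x)f(x)^T\succeq I .
\end{gather*}
\end{definition}

At an equilibrium this is Lyapunov's inequality, so the number of positive eigenvalues of $P$ equals the stable dimension. In general, therefore, $P$ has to change its signature within $B$.

\begin{lemma}\label{curve}
Let $P$ be a certificate with constant $C$, and let $y$ be a locally Lipschitz curve in $B$. Put $A=Df(y)$, $b=f(y)$ and $Q=P(y)$. Then, for almost all $t$,
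$$\dot Q-AQ-QA^T+Cbb^T\succeq(1-C|\dot y-f(y)|)\,I .$$
\end{lemma}
\begin{proof}
The locally Lipschitz functions $Q$ and $P_\nu(y)$ agree on the set $\{t:y(t)\in B_\nu\}$, so their derivatives agree almost everywhere on it. There, $\dot Q=DP_\nu(y)f(y)+DP_\nu(y)(\dot y-f(y))$.
\end{proof}

\begin{theorem}\label{stable}
If $f\in\X$ has a certificate with constant $C$, then $f$ satisfies {\rm(B)} and is structurally stable. Every $g\in\X$ with $\|g-f\|_1\le1/(10CL)$ is structurally stable and equivalent to $f$.
\end{theorem}
\begin{proof}
\step{Step 1: Condition (B).}
Let $\eta$ be a bounded adjoint solution along a complete solution, with $\eta\cdot f=0$. By Lemma \ref{curve}, the bounded function $V=\eta^TQ\eta$ satisfies $\dot V\ge|\eta|^2$. Hence $|\eta|^2$ is integrable. Since its derivative is bounded, $\eta\to0$ at $\pm\infty$. Then $V\to0$ at $\pm\infty$, which gives $\int|\eta|^2=0$.

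\step{Step 2: Nearby fields.}
Replacing $f$ by $g$, with $\|g-f\|_1\le1/(10CL)$, changes the left-hand side of the matrix inequality by at most $C(2L+3)\|g-f\|_1\le\frac12$ in norm. So $2P$ is a certificate for $g$ with constant $2C$, and $g$ satisfies (B).

\step{Step 3: Condition (B) for $g$ implies that $\hat g$ is Kupka--Smale.}
At a non-hyperbolic equilibrium the adjoint equation has a bounded solution $\eta\ne0$, and $\eta\cdot g=0$ holds trivially. Along a periodic orbit, the adjoint monodromy on the hyperplane $g^\perp$ is the inverse transpose of the linearised Poincar\'e map. An eigenvalue of modulus one would again contradict (B). So all equilibria and periodic orbits are hyperbolic.

Intersections with the open set $W^u(s_g)$ are transversal. Any other point $x\in W^u(\gamma_1)\cap W^s(\gamma_2)$ lies on a complete solution in $B$. Suppose that $\eta(0)\ne0$ annihilates both tangent spaces at $x$. Then $\eta\cdot g=0$, and $\eta(t)$ annihilates $TW^s(\gamma_2)$ for all $t$. Near $\gamma_2$, the linear flow induced on the normal bundle of $W^s(\gamma_2)$ is exponentially expanding. Its dual contracts, so $\eta(t)\to0$ as $t\to\infty$. In the same way $\eta(t)\to0$ as $t\to-\infty$. This contradicts (B).

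\step{Step 4: Conclusion.}
By Steps 2 and 3, all fields near $\hat f$ are Kupka--Smale. Theorem \ref{known} and Lemma \ref{sphere} show that $f$ is structurally stable. The same holds for each $g$ in Step 2, since $g$ has a certificate. The equivalence classes are therefore open in the convex set of these $g$, so there is only one class.
\end{proof}

We now derive a quantitative shadowing theorem. Put
\begin{equation}\label{const}
\alpha=\frac1{16C},\qquad K=1088\,C^2L^2,
\end{equation}
and fix $r>0$ with $\mu(r)+2Lr\le1/K$. A \emph{weight} on an interval $J$ is a function $m\colon J\to(0,1]$ with $m(s)\le e^{\alpha|s-t|}m(t)$ for all $s,t\in J$.

\begin{lemma}\label{linear}
In Lemma \ref{curve}, let $y$ be defined on $J$ with $|\dot y-f(y)|\le1/(2C)$, and let $m$ be a weight. For every measurable $v\colon J\to\R^n$ with $|v|\le m$ there are a locally Lipschitz $\xi\colon J\to\R^n$ and a measurable $u\colon J\to\R$ such that
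\begin{equation}\label{lin}
\dot\xi=A\xi+ub+v,\qquad |\xi|\le\tfrac K2m,\qquad|u|\le\tfrac K2m .
\end{equation}
\end{lemma}
\begin{proof}
\step{Step 1: An estimate for the adjoint operator.}
Let $\eta$ be smooth with compact support in the interior of $J$. Put
$$\zeta=\dot\eta+A^T\eta,\qquad\sigma=b\cdot\eta,\qquad\theta=|\zeta|+|\sigma|,\qquad V=\eta^TQ\eta .$$
By Lemma \ref{curve} and $|\sigma|\le L|\eta|$,
$$\dot V\ge\tfrac12|\eta|^2-C\sigma^2-2C|\eta||\zeta|\ge\tfrac12|\eta|^2-2CL|\eta|\theta .$$
Fix $s\in J$ and let $z(t)=e^{-2\alpha|t-s|}$. The derivative of $z^2V$ has integral zero, and $|(z^2)^{\displaystyle\cdot}\,V|\le4\alpha Cz^2|\eta|^2=\frac14z^2|\eta|^2$. Hence
$$\int z^2|\eta|^2\le8CL\int z^2|\eta|\theta .$$
Let $S=\max z|\eta|$. The maximum of $z^2|\eta|^2$ is at most half its total variation, so
$$S^2\le\int z^2\big((2\alpha+L)|\eta|^2+|\eta||\zeta|\big)\le17CL^2\int z^2|\eta|\theta\le17CL^2S\int z\theta .$$
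Thus $|\eta(s)|\le17CL^2\int e^{-2\alpha|t-s|}\theta(t)\,dt$. Multiply by $m(s)\le e^{\alpha|s-t|}m(t)$ and integrate over $s$ to obtain
\begin{equation}\label{L1}
\int m|\eta|\le17CL^2\,\frac2\alpha\int m\theta=\frac K2\int m(|\zeta|+|\sigma|).
\end{equation}

\step{Step 2: Duality.}
The pairs $(\zeta,\sigma)$ form a subspace of the $L^1$ space with norm $\int m(|\zeta|+|\sigma|)$. By (\ref{L1}), the functional $(\zeta,\sigma)\mapsto-\int v\cdot\eta$ is well defined on this subspace and has norm at most $K/2$. By the Hahn--Banach theorem there are $\xi$ and $u$, both bounded by $\frac K2m$, with
$$\int\xi\cdot(\dot\eta+A^T\eta)+u\,b\cdot\eta=-\int v\cdot\eta\qquad\text{for all }\eta .$$
This is the differential equation in (\ref{lin}) in the sense of distributions. Its right-hand side is bounded, so $\xi$ has a Lipschitz representative.
\end{proof}

\begin{theorem}\label{shadow}
Let $f$ have a certificate with constant $C$, let $m$ be a weight on $J$, and let $0<d\le r/K$. Let $y$ be a locally Lipschitz curve on $J$ with
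$$|y|\le1-Kd,\qquad|\dot y-f(y)|\le d\,m .$$
Then there is a curve $x\colon J\to B$ with $|x-y|\le Kd\,m$ and $\dot x=(1+u)f(x)$, where $|u|\le\frac12$. In particular, $x$ is a solution after a bi-Lipschitz change of time.
\end{theorem}
\begin{proof}
Note that $r\le\frac12$ and $d\le1/(2C)$. With $x=y+\xi$ and $w=\dot y-f(y)$, the equation for $x$ becomes
$$\dot\xi=A\xi+ub-w+R(\xi,u),$$
where
$$R(\xi,u)=\big[f(y+\xi)-f(y)-A\xi\big]+u\big[f(y+\xi)-f(y)\big].$$
On the set $\max(|\xi|,|u|)\le Kd\le r$, the map $R$ is Lipschitz for this maximum norm, with constant $\mu(r)+2Lr\le1/K$.

We use the iteration of Graves \cite{Gra}. Let $(\xi_0,u_0)=0$, and let $(\xi_1,u_1)$ be given by Lemma \ref{linear}, after scaling, with $v=-w$. For $k\ge1$, obtain $(\xi_{k+1}-\xi_k,u_{k+1}-u_k)$ from the lemma with $v=R(\xi_k,u_k)-R(\xi_{k-1},u_{k-1})$. By induction, the $k$-th increment is bounded by $2^{-k}Kd\,m$, and all iterates stay in the set above. They converge uniformly. The limit solves the equation and is bounded by $Kd\,m\le\frac12$.
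\end{proof}

\section{A feasible point of the semidefinite program defines a certificate}\label{sdp}

\subsection{Triangulation}

For $k\in\mathbb N$ we use the standard triangulation of $\R^n$ with mesh $2^{-k}$. Its simplices have vertices $x_0\in2^{-k}\mathbb Z^n$ and $x_i=x_{i-1}+2^{-k}e_{\pi(i)}$ for $i=1,\dots,n$, where $\pi$ is a permutation and $e_l$ are the unit vectors. Let $S_\nu$ be the simplices that meet the interior of $B$. They cover $B$.

Symmetric matrices $P(x_i)$ at the vertices define a CPA function $P$. Its partial derivatives on $S_\nu$ are the constant matrices
\begin{equation}\label{W}
W_{\nu,\pi(i)}=2^k\big(P(x_i)-P(x_{i-1})\big),\qquad i=1,\dots,n .
\end{equation}

From a name of $f$ we compute rational vectors $b_\nu$, matrices $A_\nu$ and numbers $\varepsilon_k$ such that
$$|f(x)-b_\nu|\le\varepsilon_k,\qquad\|Df(x)-A_\nu\|\le\varepsilon_k\qquad(x\in S_\nu\cap B),$$
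with $\varepsilon_k\to0$ as $k\to\infty$. It suffices to evaluate $f_k$ and $Df_k$ at one rational point of $S_\nu\cap B$ and to use $L$ and $\mu$. Put $E_k=\varepsilon_k(3+2L+\varepsilon_k)$.

\subsection{The program}

The {\bf variables} of the program SDP$_k$ are a number $C$ and a matrix $P(x_i)\in\mathbb S^n$ for each vertex. The following constraints are imposed for every simplex $S_\nu$ and each of its vertices $x_i$.
\begin{enumerate}
\item {\bf Size}
$$C\ge1,\qquad-CI\preceq P(x_i)\preceq CI .$$
\item {\bf Slope}
$$-CI\preceq nW_{\nu,l}\preceq CI,\qquad l=1,\dots,n .$$
\item {\bf Increase along the adjoint flow}
$$\sum_{l=1}^n(b_\nu)_lW_{\nu,l}-A_\nu P(x_i)-P(x_i)A_\nu^T+Cb_\nu b_\nu^T\succeq(1+E_kC)I .$$
\end{enumerate}
By (\ref{W}), these are linear matrix inequalities with rational coefficients.

\subsection{From the vertices to the whole ball}

\begin{theorem}\label{sound}
The CPA function given by a feasible point of {\rm SDP}$_k$ is a certificate for $f$ with constant $C$.
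\end{theorem}
\begin{proof}
Let $x\in B_\nu:=S_\nu\cap B$. Since $P(x)$ is a convex combination of the $P(x_i)$, Constraints 1 and 3 hold with $P(x)$ in place of $P(x_i)$. Constraint 2 gives $\|\sum_lv_lW_{\nu,l}\|\le C|v|$. Now replace $b_\nu$ by $f(x)$ and $A_\nu$ by $Df(x)$ in Constraint 3. The left-hand side changes by at most
$$C\varepsilon_k+2C\varepsilon_k+C\varepsilon_k(2L+\varepsilon_k)=E_kC$$
in norm, which leaves the inequality of Definition \ref{cert}.
\end{proof}

\begin{remark}
Any feasible point will do. Minimising $C$ improves both the radius in Theorem \ref{stable} and the constants (\ref{const}).
\end{remark}

\section{Structural stability makes the program feasible}\label{conv}

We first construct a smooth solution of (\ref{LMI}) and then interpolate it. Write $\cL P=P'-Df\,P-P\,Df^T$, where $P'$ is the derivative along the flow. Along every adjoint solution, $\eta^TP\eta$ has derivative $\eta^T(\cL P)\eta$.

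\begin{lemma}\label{smooth}
If $f\in\X$ satisfies {\rm(B)}, there are $P\in C^\infty(\R^n,\mathbb S^n)$ and $\rho>0$ with $\cL P+\rho ff^T\succeq2I$ on $B$.
\end{lemma}
\begin{proof}
Extend $f$ to a compactly supported $C^1$ field on $\R^n$. Let $\Psi_t(x)=(D\varphi_t(x)^T)^{-1}$ be the solution operator of the adjoint equation. The compact set $\cA=\bigcap_{t\ge0}\varphi_t(B)$ is the union of the complete solutions. The set
$$\cN=\{(x,\eta):x\in\cA,\ \eta\cdot f(x)=0\}$$
is closed and invariant under the adjoint flow.

\step{Step 1: A quadratic form that increases on $\cN$.}
By (B), every $(x,\eta)\in\cN$ with $|\eta|=1$ has $|\Psi_t(x)\eta|^2>2$ for some $t\in\R$. By compactness there is $T_0$ such that $\max_{|t|\le T_0}|\Psi_t\eta|^2\ge2|\eta|^2$ on $\cN$. Applying this repeatedly at the point where the maximum is attained gives
$$\max_{|t|\le jT_0}|\Psi_t\eta|^2\ge2^j|\eta|^2 .$$
In unit time $|\Psi_t\eta|^2$ changes by a factor of at most $e^{2L}$. So, for $T=jT_0+1$ and $j$ large,
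$$\int_{-T}^T|\Psi_t\eta|^2dt\ge e^{-2L}2^j|\eta|^2\ge(2T+1)|\eta|^2\qquad\text{on }\cN .$$
Define
$$P_0(x)=\int_{-T}^T\operatorname{sign}(s)\,(T-|s|)\,\Psi_s(x)^T\Psi_s(x)\,ds .$$
Differentiation along the adjoint flow gives $\cL P_0=\int_{-T}^T\Psi_s^T\Psi_s\,ds-2TI$. This is continuous, and $\eta^T(\cL P_0)\eta\ge|\eta|^2$ on $\cN$.

\step{Step 2: All of $B\times\R^n$.}
For large $\rho$ we have $\cL P_0+\rho ff^T\succ0$ on $\cA$. Otherwise, letting $\rho\to\infty$, we would find $(x,\eta)\in\cN$ with $|\eta|=1$ and $\eta^T(\cL P_0)\eta\le0$. The inequality persists on an open neighbourhood $U$ of $\cA$.

Choose a continuous $\beta\ge0$ which vanishes near $\cA$ and is positive on $B\setminus U$. Choose $T_1>0$ such that $\beta=0$ on $\varphi_{T_1}(B)$. Then
$$P_1(x)=-\int_0^{T_1}\beta(\varphi_sx)\,\Psi_s(x)^T\Psi_s(x)\,ds$$
satisfies $\cL P_1=\beta I$ on $B$. For large $a$, the function $P=P_0+aP_1$ thus satisfies $\cL P+\rho ff^T\succ0$ on $B$. Both $P$ and $P'$ are continuous on $\R^n$.

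\step{Step 3: Smoothing.}
This is Friedrichs' commutator argument. Let $\psi_\epsilon$ be a standard mollifier and $P_\epsilon=P*\psi_\epsilon$. For $\psi\in C^1_c(\R^n)$, differentiating $\int P(\varphi_ty)\psi(y)\,dy$ at $t=0$, before and after a change of variables, gives $\int P'\psi=-\int P\operatorname{div}(f\psi)$. Consequently
$$DP_\epsilon(x)f(x)-(P'*\psi_\epsilon)(x)=\int\big(P(y)-P(x)\big)\operatorname{div}_y\big[(f(y)-f(x))\psi_\epsilon(x-y)\big]dy .$$
The divergence is supported in $|y-x|\le\epsilon$, and its $L^1$ norm is bounded independently of $\epsilon$. Hence $\cL P_\epsilon\to\cL P$ uniformly on $B$. Take $\epsilon$ small, and multiply $P_\epsilon$ and $\rho$ by a large constant.
\end{proof}

\begin{theorem}\label{equiv}
For $f\in\X$ the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $f$ is structurally stable.
\item[\rm(b)] $f$ satisfies {\rm(B)}.
\item[\rm(c)] {\rm SDP}$_k$ has a rational feasible point for all large $k$.
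\item[\rm(d)] {\rm SDP}$_k$ is feasible for some $k$.
\item[\rm(e)] $f$ has a certificate.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication (c)$\Rightarrow$(d) is trivial, (d)$\Rightarrow$(e) is Theorem \ref{sound}, and (e)$\Rightarrow$(a) is Theorem \ref{stable}.

(a)$\Rightarrow$(b). Let $\eta$ be a bounded adjoint solution with $\eta\cdot f=0$. Since $\eta(t)\cdot D\varphi_t(x)v$ is constant, $\eta(0)$ annihilates all the vectors in (F3). So $\eta=0$.

(b)$\Rightarrow$(c). Take $P$ and $\rho$ from Lemma \ref{smooth}. Fix $C>\max(1,\rho)$ larger than the maxima of $\|P\|$ and of all $n\|\partial_lP\|$ on $\{|x|\le2\}$. Assign to each vertex the value of $P$ there. By (\ref{W}), $W_{\nu,l}$ is the mean of $\partial_lP$ along an edge of $S_\nu$. So Constraints 1 and 2 hold strictly for large $k$.

As $k\to\infty$, the left-hand side of Constraint 3 differs from $(\cL P+Cff^T)(x)\succeq2I$, for $x\in S_\nu\cap B$, by an error that tends to zero uniformly in $\nu$. The right-hand side tends to $I$. For large $k$ all constraints thus hold strictly, and they still hold at nearby rational points.
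\end{proof}

\section{A certificate makes the phase portrait computable}\label{comp}

Throughout this section $f$ has a certificate with rational constant $C$, so (F1)--(F3) hold. We write $\varphi=\varphi_1$. Choose a rational $c\in(0,1)$ with $x\cdot f(x)\le-c$ for $1-c\le|x|\le1$, and a rational $\kappa\ge(1+L)e^L$. With $K$ and a rational $r$ as in Section \ref{suff}, put
\begin{equation}\label{delta}
\delta_0=\frac{\min(r,c/2)}{K\kappa},\qquad M=K\kappa\Big(1+\frac{4L}c\Big).
\end{equation}
All these numbers can be computed from $C$ and a name of $f$.

\subsection{Chains}

A \emph{$\delta$-chain} from $x_0$ to $x_\ell$, where $\ell\ge1$, is a sequence $x_0,\dots,x_\ell$ in $B$ with $|\varphi(x_{i-1})-x_i|\le\delta$.

\begin{lemma}\label{exist}
Let $\delta>0$. If $x\in W^s(\Lambda_i)$, $\Lambda_i\ge\Lambda_j$ and $x'\in\Lambda_j$, then there is a $\delta$-chain from $x$ to $x'$.
\end{lemma}
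\begin{proof}
First let $x$ and $x'$ lie in the same basic set. By (F1) there are a point $z$ and a time $T\ge1+2L/\delta$ with $|z-\varphi(x)|\le\delta/2$ and $|\varphi_T(z)-x'|\le\delta/2$. With $\ell=\lfloor T\rfloor$, the points $\varphi_{aT/\ell}(z)$ for $a=0,\dots,\ell$ form a chain with jumps at most $L/\ell\le\delta/2$. Put $x$ in front of it, and replace its last point by $x'$.

In general, follow the orbit of $x$ until a jump to $\Lambda_i$ is possible. Then use chains inside $\Lambda_i$ and $\Lambda_j$, joined by a long piece of a connecting orbit.
\end{proof}

\begin{lemma}\label{chain}
Let $0<\delta\le\delta_0$.
\begin{enumerate}
\item If there is a $\delta$-chain from $x$ to itself, then $\dist(x,\Omega)\le M\delta$.
\item If there is a $\delta$-chain from $x$ to a point of $\Lambda_j$, then $\dist(x,W^s(\Lambda_j))\le M\delta$.
\item If there is a $\delta$-chain from a point of $\Lambda_i$ to a point of $\Lambda_j$, then $\Lambda_i\ge\Lambda_j$.
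\item Distinct basic sets have distance greater than $\delta_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
\step{Step 1: From chains to curves.}
In case 1, extend the chain periodically in both directions. In case 2, extend it forwards by the orbit of its last point. In case 3, also extend it backwards by the orbit of its first point. Define
$$y(i+t)=(1-t)\,\varphi_t(\varphi(x_{i-1}))+t\,\varphi_t(x_i),\qquad0\le t\le1 .$$
In case 2 we let $y(t)=\varphi_t(x_0)$ on $[0,1]$.

The curve $y$ is continuous, lies in $B$ by convexity, and satisfies $|y(i)-x_i|\le\delta$. The two solutions in its definition differ by at most $e^L\delta$. Hence $|\dot y-f(y)|\le d:=\kappa\delta$, and $y$ is a solution on every unit interval without a jump.

By (\ref{delta}), $Kd\le\min(r,c/2)$. In particular $d\le c/2$, so $|y|^2$ decreases at rate at least $c$ while $|y|\ge1-c$. If $y$ is defined on $\R$, this forces $|y|\le1-c\le1-Kd$. In case 2 it gives $|y(t)|\le1-Kd$ for $t\ge t_0:=2Kd/c$, and $|y(t_0)-x_0|\le2Lt_0$. So Theorem \ref{shadow} applies on $\R$ or on $[t_0,\infty)$, respectively.

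\step{Step 2: Shadowing.}
In case 1 take $m=1$. The shadowing orbit returns to within $Kd$ of $y(0)$ after every period. So its $\omega$-limit set, which lies in $\Omega$, has a point within $Kd+\delta\le M\delta$ of $x$.

In cases 2 and 3, $y$ is a solution outside a compact interval $J_0$. Take $m(t)=e^{-\alpha\dist(t,J_0)}$. The distance between the shadowing orbit and $y$ then tends to zero as $|t|\to\infty$. In case 2 we obtain a point of $W^s(\Lambda_j)$ within $Kd+2Lt_0=M\delta$ of $x$. In case 3 we obtain a complete solution from $\Lambda_i$ to $\Lambda_j$.

\step{Step 3: Separation.}
If $x\in\Lambda_i$, $x'\in\Lambda_j$ and $|x-x'|\le\delta_0$, then $\varphi_{-1}(x),x'$ and $\varphi_{-1}(x'),x$ are $\delta_0$-chains. By part 3 and the antisymmetry of the order, $i=j$.
\end{proof}

We also need the following classical description of closures, which is now immediate. Closures and boundaries are taken in $B$.

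\begin{lemma}\label{closure}
$\overline{W^s(\Lambda_j)}=\bigcup_{\Lambda_i\ge\Lambda_j}W^s(\Lambda_i)$. If $\Lambda_j$ is an attractor, then
\begin{equation}\label{basin}
B\setminus W^s(\Lambda_j)=\bigcup_{i\ne j}\overline{W^s(\Lambda_i)},\qquad
\partial W^s(\Lambda_j)=\bigcup_{\Lambda_i>\Lambda_j}\overline{W^s(\Lambda_i)} .
\end{equation}
\end{lemma}
\begin{proof}
Let $x\in W^s(\Lambda_i)$. If $\Lambda_i\ge\Lambda_j$, then Lemmas \ref{exist} and \ref{chain} with $\delta\to0$ give $x\in\overline{W^s(\Lambda_j)}$. Conversely, if $x$ is in this closure, then some orbit in $W^s(\Lambda_j)$ comes within $\delta_0$ of $\Lambda_i$. This gives a $\delta_0$-chain from $\Lambda_i$ to $\Lambda_j$, so $\Lambda_i\ge\Lambda_j$. The formulas (\ref{basin}) follow from (F2) and the minimality of $\Lambda_j$.
\end{proof}

\subsection{The graph of the time-one map}

Fix an integer $\lambda\ge e^L+3$. For rational $h>0$, let the vertices of a directed graph $G_h$ be finitely many rational points of $B$, such that each point of $B$ is within $h$ of a vertex. By evaluating $\varphi$ to sufficient accuracy, choose the edges so that
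$$|\varphi(p)-q|\le(\lambda-1)h\quad\Longrightarrow\quad p\to q\quad\Longrightarrow\quad|\varphi(p)-q|\le\lambda h .$$
Paths have at least one edge, and every path is a $\lambda h$-chain. Conversely, $\varphi$ has Lipschitz constant $e^L$. So an $h$-chain becomes a path if each of its points is replaced by any vertex within distance $h$.

Let $R_h$ be the set of vertices that lie on cycles. Group them into \emph{clusters}, the classes of the equivalence relation generated by $|p-q|\le\delta_0/2$.

\begin{theorem}\label{graph}
Let $h\le h_0:=\delta_0/(8M\lambda)$.
\begin{enumerate}
\item There are exactly $N$ clusters. They can be numbered $R_h^1,\dots,R_h^N$ so that $d_H(R_h^j,\Lambda_j)\le M\lambda h$.
\item $\Lambda_i\ge\Lambda_j$ if and only if a path leads from $R_h^i$ to $R_h^j$.
\item The set $Z_h^j$ of vertices from which a path leads to $R_h^j$ satisfies
$$d_H\big(Z_h^j,\overline{W^s(\Lambda_j)}\big)\le2M^2\lambda h .$$
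\end{enumerate}
\end{theorem}
\begin{proof}
Put $\epsilon=M\lambda h$, so that $\lambda h\le\epsilon\le\delta_0/8$.

1. By Lemma \ref{chain}, each $p\in R_h$ is within $\epsilon$ of exactly one basic set. Let $R_h^j$ consist of those within $\epsilon$ of $\Lambda_j$. By Lemma \ref{exist}, every vertex within $h$ of $\Lambda_j$ lies on a cycle, and hence belongs to $R_h^j$. This proves the estimate.

Different sets $R_h^j$ are more than $\delta_0-2\epsilon>\delta_0/2$ apart. The closed $\epsilon$-balls about the points of $R_h^j$ cover the connected set $\Lambda_j$, and each of them meets it. So any two points of $R_h^j$ are linked by steps of length at most $2\epsilon$ within $R_h^j$. Thus the $R_h^j$ are the clusters.

2. If $\Lambda_i\ge\Lambda_j$, the $h$-chain of Lemma \ref{exist} gives the path. Conversely, take a path from $p\in R_h^i$ to $q\in R_h^j$. Put $\varphi_{-1}(x)$ in front of it, where $x\in\Lambda_i$ and $|x-p|\le\epsilon$. Replace $q$ by a point of $\Lambda_j$ within $\epsilon$ of it. The result is a $2\epsilon$-chain from $\Lambda_i$ to $\Lambda_j$, and Lemma \ref{chain} applies.

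3. By Lemma \ref{exist}, every vertex within $h$ of a point of $W^s(\Lambda_j)$ lies in $Z_h^j$. Conversely, each $p\in Z_h^j$ starts a $2\epsilon$-chain to $\Lambda_j$, as in part 2. So $\dist(p,W^s(\Lambda_j))\le2M\epsilon$.
\end{proof}

In particular, each $\Lambda_j$ is computable. The separation of the basic sets lets us number the clusters consistently for different $h$.

\subsection{Counting periodic orbits}

An approximation in $d_H$ does not distinguish a periodic orbit from a very thin horseshoe. This requires a further test.

\begin{lemma}\label{type}
For each $j$ one can decide whether $\Lambda_j$ is an equilibrium, is a periodic orbit, or contains infinitely many periodic orbits.
\end{lemma}
\begin{proof}
By (F1), exactly one of the three cases occurs.

\step{Step 1: Finding an equilibrium or a periodic orbit in $\Lambda_j$.}
Let $F$ be a $C^1$ map, computable together with its derivative. Search for a closed rational ball $\Sigma$ and an invertible rational matrix $Y$ such that $z\mapsto z-YF(z)$ maps $\Sigma$ into its interior, with derivative of norm less than $\frac12$. These conditions can be confirmed in finite time. They give a computable zero of $F$, and every nondegenerate interior zero is found in this way. With $F=f$ we find all equilibria.

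For periodic orbits, take a disc $\Sigma$ in a hyperplane $H=\{x_l=a\}$, with $a$ rational, and rational times $0<t_1<t_2$. Require that the $l$-th component of $f$ does not vanish on $\varphi_{[t_1,t_2]}(\Sigma)$, and that $\varphi_{t_1}(\Sigma)$ and $\varphi_{t_2}(\Sigma)$ lie strictly on opposite sides of $H$. The crossing point then defines a $C^1$ map $\Pi\colon\Sigma\to H$, computable together with its derivative. With $F=\Pi-\mathrm{id}$, and running through all such data, we find a point on every hyperbolic periodic orbit.

Each point found lies in $\Omega$. We can tell in which basic set it lies, because these are computable and $\delta_0$ apart. By (F1) the search eventually finds a point $z_*\in\Lambda_j$. If it is an equilibrium, then $\Lambda_j=\{z_*\}$. Otherwise it lies on a computable periodic orbit $\gamma=\varphi_{[0,t_2]}(z_*)$.

\step{Step 2: Deciding whether $\Lambda_j=\gamma$.}
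Run two searches in parallel. The first tries to confirm $d_H(\Lambda_j,\gamma)>0$, and succeeds exactly if $\Lambda_j\ne\gamma$. The second looks for a closed disc $\Sigma'\subset\Sigma$ centred at $z_*$, a rational symmetric matrix $Q$ and a closed rational ball $\mathcal D$ of matrices such that
\begin{gather*}
D\Pi(\Sigma')\subset\operatorname{int}\mathcal D,\qquad A^TQA-Q\succ0\quad\text{for all }A\in\mathcal D,\\
\Lambda_j\cap\Pi(\Sigma')\subset\operatorname{int}_H\Sigma' .
\end{gather*}
These are strict conditions on computable compact sets, so they can be confirmed in finite time. Since $D\Pi(z_*)$ has no eigenvalue of modulus one, a suitable $Q$ exists. If $\Lambda_j=\gamma$, the second search therefore succeeds with a small $\Sigma'$.

Conversely, suppose that it succeeds. Every $z\in\Lambda_j\cap\Sigma'$ then has all its iterates under $\Pi$ in $\Sigma'$. By the convexity of $\mathcal D$, the bounded sequence $v_i=\Pi^i(z)-z_*$ satisfies $v_{i+1}=A_iv_i$ with $A_i\in\mathcal D$. So $v_i^TQv_i$ increases at each step by at least a fixed positive multiple of $|v_i|^2$. Hence $v_i\to0$, and the orbit of $z$ converges to $\gamma$. An orbit in $\Lambda_j$ whose $\omega$-limit set is $\Lambda_j$ accumulates at $z_*$ and therefore crosses $\Sigma'$. Thus $\Lambda_j=\gamma$.
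\end{proof}

\subsection{The algorithm}

We now drop the standing assumption of this section and collect the results.

\begin{theorem}\label{main}
For every $n\ge2$ there is an algorithm which, given a name of $f\in\X$, halts if and only if $f$ is structurally stable. When it halts, it returns the following.
\begin{enumerate}
\item A rational $\varrho>0$ such that every $g\in\X$ with $\|g-f\|_1\le\varrho$ is equivalent to $f$.
\item The number of basic sets, their Smale order, and the list of attractors.
\item The number of equilibria and the number of periodic orbits, the latter in $\{0,1,2,\dots\}\cup\{\infty\}$. In particular it decides whether $f$ is Morse--Smale.
\item Rational $h_0,K_0>0$ with the following property. For every rational $h\le h_0$, the graph $G_h$ yields finite sets within Hausdorff distance $K_0h$ of $\Omega$, of each $\Lambda_j$ and of each $\overline{W^s(\Lambda_j)}$. It does the same for the complement and the boundary of the basin of each attractor, unless these are empty, which is detected.
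\end{enumerate}
Hence the non-wandering set, the basic sets, the basins of attraction and their boundaries are computable, uniformly in the structurally stable field $f$.
\end{theorem}
\begin{proof}
Run through all pairs consisting of $k$ and a rational assignment of the variables of SDP$_k$, and test the constraints exactly. By Theorem \ref{equiv}, a feasible pair is found if and only if $f$ is structurally stable. By Theorem \ref{sound} it gives a certificate with a rational constant $C$.

Part 1 is Theorem \ref{stable} with $\varrho=1/(10CL)$. Next compute the constants (\ref{delta}) and the graph $G_{h_0}$. Theorem \ref{graph} gives part 2, and Lemma \ref{type} gives part 3. Part 4 follows from Theorem \ref{graph} and (\ref{basin}) with $K_0=2M^2\lambda$, by taking unions of the sets $R_h^j$ and $Z_h^j$.
\end{proof}

\begin{remark}
No algorithm can decide structural stability from a name in all cases. An answer depends on only finitely much of the name, so the structurally stable fields would be open and closed in the connected set $\X$.

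Once a certificate is known, accuracy $\epsilon$ requires a graph with $O(\epsilon^{-n})$ vertices and edges, where the constant depends on $f$. We prove no bound on the time needed to find the certificate, and we have not tried to optimise the constants (\ref{const}) and (\ref{delta}).
\end{remark}

\end{document}
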